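# On the Branch Points of the Spectra of Complex Mathieu and Quartic Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalues of the operators
$$-\frac{d^2}{dx^2}+2q\cos 2x,\qquad -\frac{d^2}{dx^2}+x^4+\alpha x^2$$
as analytic functions of $q$ and $\alpha$. In the first part of the paper we prove that every multiple Mathieu eigenvalue is a double one. We then settle the conjecture of Meixner, Schäfke and Wolf on the convergence radii of the Mathieu eigenvalues: the $N$-th radius is $r_*(N-\delta)^2+O(1)$, with explicit constants $r_*\approx0.51046$ and $\delta\approx0.3269$. In the second part we prove that all branch points of the levels of the quartic oscillator are of square-root type, as predicted by Bender and Wu.

*2020 Mathematics Subject Classification:* 34L40; 33E10; 34M60; 81Q15.

## 1 Introduction

The Mathieu equation
$$y''+(a-2q\cos2x)y=0\tag{1.1}$$
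has even and odd periodic solutions for $a=a_N(q)$ and $a=b_N(q)$ respectively, where $a_N(0)=b_N(0)=N^2$. These functions are analytic on the real line, but they have branch points at complex values of $q$ where eigenvalues collide [11]. The nearest branch point determines the convergence radius of the perturbation series.

Elementary perturbation theory gives a lower bound of order $N$ for this radius. Meixner, Schäfke and Wolf [12, §2.4] conjectured that it grows in proportion to $N^2$, see also [13, §28.6]. Volkmer [19] proved a quadratic lower bound, and later [20] showed that the lower limit of the radius divided by $N^2$ is at least
$$r_*=\tfrac14k_*k_*'K(k_*)^2=0.51045\ldots,\qquad 2E(k_*)=K(k_*).\tag{1.2}$$
Here $K$ and $E$ are the complete elliptic integrals and $k'=\sqrt{1-k^2}$. Upper bounds of quadratic order for a class of tridiagonal matrices were obtained by Adduci, Djakov and Mityagin [1], and a formal WKB description of the branch points was given by Hunter and Guerrieri [9]. To our knowledge, it has not been proved that the limit exists.

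A second question is how many eigenvalues can collide at one point. Computations for the Mathieu equation have found double points [3, 4]. The same question arises for the quartic oscillator
$$H=-\frac{d^2}{dx^2}+x^4+\alpha x^2,\tag{1.3}$$
where Bender and Wu [2] found square-root branch points by WKB and numerical methods. The rigorous theory was begun by Simon [18]. Loeffel, Martin, Simon and Wightman [10] excluded branch points for $|\arg\alpha|<2\pi/3$. Eremenko and Gabrielov [7] proved that the only singularities of the levels are algebraic branch points. We know of no earlier proof, for either operator, that the order of branching is always two.

Our starting point is the work of Haese-Hill, Hallnäs and Veselov [8] on the complex Lamé operator. They describe its spectrum as the zero level of a harmonic function, the real part of an elliptic integral of the second kind. They control this level through the Morse property and the monotonicity of a period. In this way they single out one exceptional rhombic elliptic curve, for which the spectrum is a tripod.

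We apply this idea in the plane of the coupling constant. In Section 2 we prove the Morse property needed here: $q$ has only non-degenerate critical points on the curve of eigenvalues. This says exactly that all branch points are of square-root type. In Section 3 we show that the first branch points of the $N$-th eigenvalue lie near the zero level of the real part of a period of the second kind. A monotonicity argument locates the points of this level closest to the origin, and they correspond to the exceptional curve of [8]. This gives the convergence radius up to a bounded error. In Section 4 we prove the Morse property for the operator (1.3).

The tool for the Morse property is different from that in [8]. We write the eigenvalue condition as a linear relation between a constant and two auxiliary spectral determinants, separate their zeros by a line, and apply the Gauss–Lucas theorem. Functional relations between such determinants are well known [6, 17, 21], and Shin [16] combined them with Hadamard products and numerical ranges to prove reality of spectra.

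## 2 Multiple eigenvalues of the complex Mathieu operator

Fix signs $\sigma_0,\sigma_1$ and consider (1.1) on $[0,\pi/2]$. We impose the Neumann condition at $0$ if $\sigma_0=1$ and the Dirichlet condition if $\sigma_0=-1$. The sign $\sigma_1$ plays the same role at $\pi/2$. The four problems give the four classes $a_{2n}$, $a_{2n+1}$, $b_{2n+1}$, $b_{2n+2}$, and in each case $(-1)^N=\sigma_0\sigma_1$.

Let $\Delta(a,q)$ be the Wronskian of the two normalised solutions that satisfy the conditions at $0$ and at $\pi/2$ respectively. The algebraic multiplicity of an eigenvalue is its order as a zero of $\Delta(\cdot,q)$.

**Theorem 2.1.** *For every $q\in\mathbb C$, all eigenvalues of each of the four problems have multiplicity at most two. Near a double eigenvalue $(a^0,q^0)$, the curve $\Delta=0$ is given by*
$$q-q^0=c\,(a-a^0)^2+\cdots,\qquad c\ne0.$$

The proof rests on the following lemma.

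**Lemma 2.2.** *Let $f,f_1,f_2$ be non-zero entire functions of order less than one.*

1. *If $f$ is non-constant and its zeros lie in an open or closed half-plane, then so do the zeros of $f'$.*
2. *Suppose that a line through $\lambda_0$ has the zeros of $f_1$ strictly on one side and those of $f_2$ strictly on the other. Then a function $c_0+c_1f_1+c_2f_2\not\equiv0$ vanishes at $\lambda_0$ to order at most two.*

*Proof.* By Hadamard's theorem, $f'/f=\sum_j(\lambda-\lambda_j)^{-1}$, where $\lambda_j$ are the zeros of $f$. If there is at least one zero and all $\operatorname{Im}\lambda_j>0$, then
$$\operatorname{Im}(f'/f)(\lambda)>0\quad\text{for }\operatorname{Im}\lambda\le0.\tag{2.1}$$
This proves the first part for open half-planes. A closed half-plane is an intersection of open ones.

For the second part, we may assume that the line is $\mathbb R$ and the zeros of $f_1$ lie above it. Suppose that the order is at least three. If one of the terms $c_jf_j$ is constant, then the other is non-constant and has a critical point at $\lambda_0$, contrary to the first part. Hence both are non-constant, $f_j'(\lambda_0)\neq0$, and
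$$\frac{f_1''}{f_1'}(\lambda_0)=\frac{f_2''}{f_2'}(\lambda_0).$$
Apply (2.1) to $f_1'$, and its mirror image to $f_2'$. The left-hand side has non-negative imaginary part and the right-hand side has non-positive imaginary part. Equality forces both $f_j'$ to have no zeros, and so to be constant. The combination is then linear with a triple zero, which is impossible. ∎

For real $q$ the problems are self-adjoint and their eigenvalues are simple. By complex conjugation we may therefore assume that $\operatorname{Im}q>0$. Multiplying (1.1) by $\bar y$ and integrating shows that every eigenvalue satisfies
$$|\operatorname{Im}a|<2\operatorname{Im}q.\tag{2.2}$$

The equation
$$t^2U''+tU'=(t^2+q^2t^{-2}+a)U$$
has a unique solution with $U\sim t^{-1/2}e^{-t}$ as $t\to\infty$, $|\arg t|<3\pi/2$. It is holomorphic in the parameters, and the asymptotic formula can be differentiated [14, Chapter 7]. Taking principal square roots, we obtain a solution of (1.1),
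$$Y(x)=U\big(\sqrt{-q}\,e^{ix}\big).$$
The functions $u_0(\xi)=Y(-i\xi)$ and $u_1(\xi)=Y(\pi/2-i\xi)$ decay as $\xi\to+\infty$, and they satisfy
$$u_0''=(a-2q\cosh2\xi)u_0,\qquad u_1''=(a+2q\cosh2\xi)u_1.\tag{2.3}$$
We put $D_j(a,q)=-2u_j(0)u_j'(0)$.

**Lemma 2.3.** *The functions $D_0,D_1$ are entire in $a$, of order at most $1/2$. The zeros of $D_0$ satisfy $\operatorname{Im}a>2\operatorname{Im}q$, and those of $D_1$ satisfy $\operatorname{Im}a<-2\operatorname{Im}q$. In the strip (2.2), $\Delta$ coincides up to a non-vanishing holomorphic factor with*
$$F=D_0-\sigma_0\sigma_1D_1-2i\sigma_1.\tag{2.4}$$

*Proof.* Let $u$ be one of the $u_j$, and let $u^0$ be the same function for $a=0$. The Cauchy kernel $\mathcal K$ of the equation for $u^0$ satisfies
$$|\mathcal K(\xi,s)u^0(s)/u^0(\xi)|\le Ce^{-s}$$
for $s\ge\xi$ and large $\xi$. Iterating the Volterra equation for $u$ gives $|u(\xi)|\le|u^0(\xi)|\exp(C|a|e^{-\xi})$, and the same bound for $u'$ with an extra factor $Ce^\xi$.

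We use these bounds at $e^\xi=|a|^{1/2}$. Between this point and $0$ the coefficient in (2.3) is $O(|a|)$. Gronwall's inequality then gives
$$|u(0)|+|u'(0)|\le\exp\big(C|a|^{1/2}\log|a|\big)$$
for large $|a|$.

If $D_j=0$, we multiply (2.3) by $\bar u_j$, integrate over $(0,\infty)$ and take imaginary parts. Since $\cosh2\xi>1$, this gives the stated location of the zeros.

Finally, put $Y_0(x)=Y(-x)$, $Y_1(x)=Y(\pi-x)$ and $W(f,g)=fg'-f'g$. Evaluating at $0$ and at $\pi/2$, we find $W(Y,Y_j)=iD_j$. The asymptotics of $U(t)$ and $U(e^{i\pi}t)$ on the ray $\arg t=-\pi/2$ give $W(Y_0,Y_1)=-2$. Therefore
$$W(Y+\sigma_0Y_0,\,Y+\sigma_1Y_1)=-i\sigma_0F.$$
The two solutions on the left satisfy the boundary conditions at $0$ and at $\pi/2$ respectively. They are non-zero in the strip, because $D_0D_1\neq0$ there. ∎

*Proof of Theorem 2.1.* The horizontal line through an eigenvalue separates the zeros of $D_0$ from those of $D_1$. By Lemma 2.2, the multiplicity is at most two.

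It remains to show that $\Delta_q\neq0$ at a double eigenvalue. Let $\psi$ be the eigenfunction, and put $M_j=\int_0^\pi\psi^2\cos2jx\,dx$. The derivatives $\Delta_a$ and $\Delta_q$ are non-zero multiples of $M_0$ and $M_1$.

The square $P$ of a solution of $y''=Vy$ satisfies
$$P'''=4VP'+2V'P.\tag{2.5}$$
Integrating this against $\sin2jx$ yields
$$(2j+1)qM_{j+1}+2j(j^2-a)M_j+(2j-1)qM_{j-1}=0,\qquad j\ge1.$$
If $M_0=M_1=0$, then all $M_j$ vanish. This is impossible, since $\psi^2$ is even, $\pi$-periodic and non-zero. ∎

## 3 Convergence radii for the Mathieu eigenvalues

The equation $2E(k)=K(k)$ has a unique root $k_*=0.9089\ldots$ in $(0,1)$. Together with the constant $r_*$ from (1.2), we introduce
$$\mu_*=\frac{K(k_*)}{K(k_*')}=1.4095\ldots,\qquad \delta=\frac2\pi\Big(\operatorname{arccot}\mu_*+\frac1{2\mu_*}\log\frac{1+\mu_*^2}{4}\Big)\approx0.3269 .$$

**Theorem 3.1.** *Let $\rho_N$ be the convergence radius of the Taylor series of $a_N(q)$, or of $b_N(q)$, at $q=0$. Then*
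$$\rho_N=r_*(N-\delta)^2+O(1),\qquad N\to\infty.$$

We use the scaled variables $v=a/N^2$ and $z=q/N^2$. The classical action is
$$S(v,z)=\frac2\pi\int_0^{\pi/2}\sqrt{v-2z\cos2x}\,dx.$$
It satisfies $S^2=2zG(v/2z)$, where
$$G(u)=u\Big(\frac1\pi\int_0^\pi\sqrt{1-u^{-1}\cos t}\,dt\Big)^2,\qquad u\notin[-1,1].$$
The function $G$ is odd and real on the real axis, and $G(u)=u+O(1/u)$ at infinity.

**Lemma 3.2.** *The function $G$ takes each value of modulus greater than $8/\pi^2$ exactly once, counted with multiplicity. Moreover, $\operatorname{Im}G'<0$ in the open first quadrant.*

*Proof.* In the upper half-plane we have $G=g^2$, where $g=\frac1\pi\int_0^\pi p\,dt$ and $p=\sqrt{u-\cos t}$. The identity
$$(1-u^2)p_{uu}-\tfrac14p=\tfrac12\,\partial_t(p^{-1}\sin t)$$
shows that
$$g''=Qg,\qquad Q=\frac1{4(1-u^2)}.\tag{3.1}$$

On $(-1,1)$ the boundary value of $g$ is $A+iB$, where $A$ and $B(u)=A(-u)$ are positive solutions of (3.1). They are therefore convex, and so is $A^2+B^2$. Since $B(1)=0$ and $A(1)^2=8/\pi^2$, the boundary values of $G$ on the cut have modulus at most $8/\pi^2$. The only pole of $G$ is the simple one at infinity, so the argument principle gives the first claim.

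On $(0,1)$ we have $\operatorname{Im}G'=2P'$, where $P=AB$. Here $P'(0)=0$ and $P'(1-)=A(1)B'(1)<0$, because $B$ has a simple zero at $1$ and $A'$ grows only logarithmically. By (2.5),
$$P'''=4QP'+2Q'P,\qquad Q>0,\quad Q'P>0.$$
Thus $P'$ cannot have a non-negative interior maximum, and hence $P'<0$ on $(0,1)$.

On the rest of the boundary of the quadrant $G'$ is real. It tends to $1$ at infinity and grows at most logarithmically at $u=1$. The maximum principle gives the second claim. ∎

Put $r_0=\pi^2/16$, and note that $r_0>r_*$. For $|z|<r_0$ we define
$$u(z)=G^{-1}(1/2z),\qquad v(z)=2zu(z).$$
The function $u$ is univalent, odd and real, so it maps the first quadrant into the fourth. The function $v$ is holomorphic, even and non-vanishing, with $v(0)=1$. It is positive on both axes, and $v(z)>2|z|$ for real $z$.

Near the graph of $v(z)$ we take the branch of $S$ that equals $1$ on the graph. On the graph, $2S_v=G'(u)\neq0$.

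For $\operatorname{Im}z>0$ the graph lies in the convex domain
$$\mathcal T=\{(v,z):|\operatorname{Im}v|<2\operatorname{Im}z\}.$$
Indeed, outside $\mathcal T$ the radicand in $S$ stays in the upper or in the lower half-plane, which makes $S^2$ non-real.

Put $\kappa_0=-z$ and $\kappa_1=z$. On $\mathcal T$ we define
$$p_j(\xi)=\sqrt{v+2\kappa_j\cosh2\xi},\qquad I_j=\lim_{T\to\infty}\Big(\int_0^Tp_j\,d\xi-\sqrt{\kappa_j}\,e^T\Big),\qquad R=I_0+I_1.$$
The radicands are never real, and we take $\operatorname{Re}p_j>0$. The functions $I_j$ are holomorphic and homogeneous of degree $1/2$.

**Lemma 3.3.** *Near the part of the graph with $\operatorname{Im}z>0$, we have*
$$I_0-I_1=\tfrac{i\pi}2S,\qquad RS_v-R_vS=-1.\tag{3.2}$$
*For $v>0$ and $z=iy$ with $y>0$, put $d=\sqrt{v^2+4y^2}$ and $k^2=\frac12(1+v/d)$. Then*
$$R=\sqrt d\,\big(K(k)-2E(k)\big),\qquad S=\tfrac2\pi\sqrt d\,\big(2E(k')-K(k')\big),\tag{3.3}$$
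$$R_v=\frac{K(k)}{2\sqrt d},\qquad S_v=\frac{K(k')}{\pi\sqrt d}.\tag{3.4}$$

*Proof.* The identity
$$(v^2-4z^2)\partial_v^2p_j+\tfrac14p_j=\tfrac12\,\partial_\xi\big(\kappa_jp_j^{-1}\sinh2\xi\big)$$
shows that $I_0$ and $I_1$ solve the equation $4(v^2-4z^2)f_{vv}+f=0$. By (3.1), so does $S$.

Now let $z=iy$. The differentiation formulae for $K$ and $E$ show that the right-hand sides of (3.3) have the derivatives (3.4) and solve the same equation. As $v\to+\infty$, a fundamental system behaves like $\sqrt v$ and $\sqrt v\log v$, so a solution is determined by its asymptotics modulo $o(\sqrt v)$. Direct integration gives
$$I_j=\sqrt v\,\Big(\log\frac{2\sqrt v}{\sqrt{\kappa_j}}-1+o(1)\Big),\qquad S=\sqrt v\,(1+o(1)).$$
Comparing these with $K(k)=\log(4/k')+o(1)$ and $kk'=y/d$, we obtain (3.3) and the first relation in (3.2). The second is Legendre's relation. Both extend by analytic continuation. ∎

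We can now introduce the harmonic function that governs the problem. On the half-disc $|z|<r_0$, $\operatorname{Im}z>0$, put
$$R_0(z)=R(v(z),z),\qquad h=\operatorname{Re}R_0,\qquad \mu(z)=\frac2\pi\,\frac{R_v}{S_v}(v(z),z).$$
The reflection $z\mapsto-\bar z$ takes $R_0$ and $\mu$ to their complex conjugates. We write $z=re^{i\theta}$.

**Proposition 3.4.** *The function $h$ is positive for $|z|\le r_*$, $\operatorname{Im}z>0$, except at $z=ir_*$. At this point*
$$h=0,\qquad r\,\partial_rh=-\frac{\pi\mu_*}4,\qquad \partial_\theta^2h>0,\qquad \mu=\mu_*.$$

*Proof.* Euler's relations for $R$ and $S$, together with $S(v(z),z)=1$ and (3.2), give
$$zR_0'(z)=\frac{RS_v-R_vS}{2S_v}=-\frac1{2S_v}=-\frac1{G'(u(z))}.\tag{3.5}$$
By (3.4), $h$ is strictly decreasing along the imaginary axis.

Take $k=k_*$ and $\sqrt d=K(k_*)/2$ in (3.3). Then $R=0$, Legendre's relation gives $S=1$, and $y=kk'd=r_*$. By the uniqueness in Lemma 3.2, this point lies on the graph. Thus $h(ir_*)=0$, and the values of $\partial_rh$ and $\mu$ follow from (3.4) and (3.5).

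Next, (3.5) gives $\partial_\theta h=\operatorname{Im}\big(1/G'(u(z))\big)$. By Lemma 3.2, this is negative in the first quadrant. By symmetry, the minimum of $h$ on each semicircle is therefore attained only on the imaginary axis.

The harmonic function $\partial_\theta h$ vanishes on that axis, so Hopf's lemma gives $\partial_\theta^2h>0$ there. ∎

To return to the eigenvalues, we replace $v$ by the coordinate
$$\varphi=\frac{\pi N}2\big(S(v,z)-1\big).$$
Bounded values of $\varphi$ correspond to $v=v(z)+O(1/N)$.

**Proposition 3.5.** *For bounded $\varphi$ and large $N$, the equation $\Delta=0$ takes the following forms, up to a non-vanishing factor.*

1. *For $z$ in a fixed complex neighbourhood of $[-r_*,r_*]$,*
$$\sin\varphi+O(1/N)=0.$$
2. *For $z$ in a compact subset of the open half-disc,*
$$e^{\mu(z)\varphi}\sin\varphi+O(1/N)=\tfrac12\eta\,e^{-NR_0(z)},\qquad \eta=\sigma_1i^{-N}.\tag{3.6}$$

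*The error terms are uniform, and holomorphic in $(\varphi,z)$.*

*Proof.* For real $z$ and $v=v(z)$, the function $p=\sqrt{v-2z\cos2x}$ is positive. Hence, for all nearby $(v,z)$, the map $w=\int_0^xp\,dx$ has a holomorphic inverse on a fixed neighbourhood of the segment from $0$ to $\pi S/2$.

The function $f=p^{1/2}y$ satisfies $f_{ww}+(N^2+b(w))f=0$ with bounded $b$. The boundary conditions are unchanged, since $p'(0)=p'(\pi/2)=0$. On the segment, $N\operatorname{Im}w$ is bounded. So the normalised solution and its derivative divided by $N$ differ by $O(1/N)$ from those for $b=0$. The endpoint has $Nw=\pi N/2+\varphi$, which gives the first form.

For the second form we apply the Liouville–Green theorem [14, Chapter 6, Theorem 11.1] to $u_j''=N^2p_j^2u_j$ on $[0,\infty)$. Its hypotheses are that $\operatorname{Re}\int p_j\,d\xi$ is monotone and that $\int_0^\infty|p_j^{-1/2}(p_j^{-1/2})''|\,d\xi$ is finite. Both hold, uniformly on compact subsets of $\mathcal T$. We obtain
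$$u_j(0)=(Np_j(0))^{-1/2}e^{NI_j}(1+O(1/N)),\qquad u_j'(0)=-Np_j(0)u_j(0)(1+O(1/N)).$$
Thus $D_j=2e^{2NI_j}(1+O(1/N))$. By (2.4), (3.2) and $\sigma_0\sigma_1=(-1)^N$,
$$F=4i^{N+1}e^{NR}\big(\sin\varphi+O(1/N)\big)-2i\sigma_1.$$
Since $NR=NR_0(z)+\mu(z)\varphi+O(1/N)$, this is (3.6). ∎

Near $ir_*$, the left-hand side of (3.6) is close to
$$T(\varphi)=e^{\mu_*\varphi}\sin\varphi.$$
The critical points of $T$ are $\varphi_*+\pi\mathbb Z$, where $\varphi_*=-\operatorname{arccot}\mu_*$. They are non-degenerate, and
$$-2T(\varphi_*)=e^{-\pi\mu_*\delta/2}.\tag{3.7}$$

**Lemma 3.6.** *Let $\tilde T$ be holomorphic and sufficiently close to $T$ on a fixed large disc. Let $c$ be its critical value at the critical point near $\varphi_*$. Then the branch of $\tilde T^{-1}(w)$ that is near $0$ at $w=0$ is holomorphic for $|w|<|c|$. It depends continuously on $\tilde T$, and it tends to the critical point as $w\to c$.*

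*Proof.* For $\varphi=s+it$ we have
$$|T|^2=e^{2\mu_*s}(\sin^2s+\sinh^2t),$$
which increases with $|t|$. On the real interval $[\varphi_*,\varphi_*+\pi]$, the function $|T|$ decreases to $0$ and then increases to $e^{\pi\mu_*}|T(\varphi_*)|$.

Hence the component of $\{|T|<|T(\varphi_*)|\}$ containing $0$ is bounded and contains just one zero of $T$. The only critical point in its closure is $\varphi_*$. It follows that $T$ maps this component conformally onto a disc.

Outside a small disc centred at $T(\varphi_*)$, the inverse extends across the boundary circle, and it persists under perturbation by Rouché's theorem. Near the critical point, $\tilde T-c$ is the square of a local coordinate. Its two inverse branches are holomorphic on the intersection of the small disc with $\{|w|<|c|\}$, which is convex and does not contain $c$. One of them continues the branch already constructed. ∎

*Proof of Theorem 3.1.* By complex conjugation it suffices to consider $\operatorname{Im}z\ge0$. Fix a small polar rectangle $\mathcal U$ centred at $ir_*$, and a smaller one $\mathcal U'$.

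Consider first the points with $|z|\le r_*$ outside $\mathcal U'$. By Propositions 3.4 and 3.5 and Rouché's theorem, for large $N$ there is exactly one eigenvalue with $|\varphi|<1$. It is simple, it satisfies $\varphi=O(1/N)$, and it equals $N^2$ at $z=0$. So it is the analytic continuation of the eigenvalue in question.

For $z\in\mathcal U$ we apply Lemma 3.6 to the left-hand side of (3.6). Let $c_N(z)$ be its critical value, and put
$$L_N(z)=R_0(z)+\frac1N\log(-2c_N(z))=R_0(z)+\frac{\ell(z)}N+O(N^{-2}).$$
Here $\ell$ is the corresponding logarithm for $e^{\mu(z)\varphi}\sin\varphi$. Its real part is symmetric about the imaginary axis, and $\ell(ir_*)=-\pi\mu_*\delta/2$ by (3.7).

The right-hand side of (3.6) has modulus less than $|c_N(z)|$ exactly when $\operatorname{Re}L_N(z)>0$. On this set the lemma gives a simple root, which is holomorphic in $z$. For $|z|\le r_*$ in $\mathcal U\setminus\mathcal U'$, it is the root found above.

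The function $h+N^{-1}\operatorname{Re}\ell$ is even in $\theta-\pi/2$. By Proposition 3.4, for small $\mathcal U$ and large $N$ it is convex in $\theta$, and its $r$-derivative is negative and bounded away from zero. On the imaginary axis it vanishes at
$$r_N=r_*\Big(1-\frac{2\delta}N\Big)+O(N^{-2}).$$
Consequently $\operatorname{Re}L_N>0$ at all points of $\mathcal U$ with $|z|<r_N-CN^{-2}$, for a suitable constant $C$. This proves that
$$\rho_N\ge N^2r_N-C.$$

For the opposite inequality, note that the right-hand side of (3.6) equals $c_N(z)$ exactly when $e^{NL_N(z)}=-\eta$. We have $R_0(ir_*)=0$ and $R_0'(ir_*)\ne0$, so this equation has a solution $z_N=ir_*+O(1/N)$. Since $\operatorname{Re}L_N(z_N)=0$ and $h+N^{-1}\operatorname{Re}\ell$ is even in $\theta-\pi/2$, we get
$$|z_N|=r_N+O(N^{-2}).$$

Inside $\mathcal U$, the radius leading to $z_N$ lies in $\{\operatorname{Re}L_N>0\}$. By Lemma 3.6, our eigenvalue tends along this radius to a double eigenvalue. By Theorem 2.1, no holomorphic branch passes through a double eigenvalue. Hence $\rho_N\le N^2|z_N|$.

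Since $N^2r_N=r_*(N-\delta)^2+O(1)$, the theorem follows. ∎

**Example 3.7.** For $a_{10}$ and $a_{18}$, the expression $r_*(N-\delta)^2$ gives $47.76$ and $159.44$. The tabulated radii are $47.81$ and $159.48$ [13, Table 28.6.1].

**Remark 3.8.** The functions $S$ and $R$ are periods on the elliptic curve $w^2=(1-c^2)(v-2zc)$. At $z=ir_*$ this curve is rhombic, with $j$-invariant approximately $243.8$. It is the exceptional curve of [8], which is defined there by the vanishing of the same period. The zero level of $h$ also appears in physics, as the curve of marginal stability of Seiberg and Witten [15].

## 4 Multiple eigenvalues of the quartic oscillator

We now turn to the operator (1.3) in $L^2(\mathbb R)$.

**Theorem 4.1.** *For every $\alpha\in\mathbb C$, all eigenvalues of $H$ have algebraic multiplicity at most two. A double eigenvalue $(\lambda_0,\alpha_0)$ can occur only if $2\pi/3<|\arg\alpha_0|<\pi$. Near it, the curve of eigenvalues is given by*
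$$\alpha-\alpha_0=c\,(\lambda-\lambda_0)^2+\cdots,\qquad c\ne0.$$

Combined with [7], this shows that every singularity of the levels in the $\alpha$-plane is a square-root branch point.

According to Sibuya [17], the equation
$$y''=(x^4+\alpha x^2-\lambda)y$$
has a solution $y(x;\alpha,\lambda)$, entire in all its variables, such that
$$y\sim x^{-1}\exp(-x^3/3-\alpha x/2),\qquad x\to\infty,\quad|\arg x|<\pi/2.$$
This formula can be differentiated. The Cauchy data of $y$ at $x=0$ have order at most $3/4$ in $\lambda$.

With $\omega=e^{i\pi/3}$, we introduce the solutions and Wronskians
$$y_k=\omega^{-k}y(\omega^{-k}x;\omega^{4k}\alpha,\omega^{2k}\lambda),\qquad W_{jk}=W(y_j,y_k),\qquad C_k=W_{k-1,k+1}.$$
The solution $y_k$ decays in the sector $|\arg x-k\pi/3|<\pi/6$. We have $y_{k+3}(x)=-y_k(-x)$ and
$$W_{k,k+1}=2(-1)^k,\qquad W_{k,k+3}=2y_k(0)y_k'(0),\qquad C_{k+3}=-C_k.$$
Raising both indices of a Wronskian by one amounts, up to a constant factor, to the substitution
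$$(\alpha,\lambda)\mapsto(\omega^4\alpha,\omega^2\lambda).\tag{4.1}$$
The eigenvalues of $H$, with their multiplicities, are the zeros of $W_{03}$.

**Lemma 4.2.**

1. *If $W_{03}=0$ and $|\theta|<\pi/6$, then*
$$\lambda=e^{-2i\theta}p+\int\big(e^{4i\theta}s^4+\alpha e^{2i\theta}s^2\big)\,d\nu(s)$$
*for some $p>0$ and some absolutely continuous probability measure $\nu$ on $\mathbb R$.*
2. *If $C_k=0$, then*
$$\lambda+\alpha^2/4=-\omega^{-2k}p+\omega^{2k}\alpha p'$$
*for some $p,p'>0$.*

*Proof.* For the first part, restrict the eigenfunction to the line $x=e^{i\theta}s$, multiply the equation by the conjugate function and integrate.

For the second part, (4.1) allows us to take $k=0$. We use a transformation due to Buslaev and Grecchi [5]. If $C_0=0$, then $y_1$ decays in both sectors $|\arg x\mp\pi/3|<\pi/6$. As a function of $w=x^2$, it decays faster than any exponential along the line $\operatorname{Re}w=1$, and it satisfies
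$$4wy_{ww}+2y_w=(w^2+\alpha w-\lambda)y.$$
The transform
$$f(t)=\int_{1-i\infty}^{1+i\infty}y_1e^{-tw}\,dw$$
is not identically zero, and $f(t)=O(e^{-t})$ on the whole real line. It solves
$$f''+(4t^2-\alpha)f'+(6t-\lambda)f=0.$$
Therefore $g=f\exp(2t^3/3-\alpha t/2)$ satisfies
$$-g''+(4t^4-2\alpha t^2-2t)g=-(\lambda+\alpha^2/4)g.\tag{4.2}$$

The function $g$ decays at $-\infty$. It also decays at $+\infty$, since a dominant solution of (4.2) would give $f\sim Ct^{-3/2}$ with $C\neq0$. Now multiply (4.2) by $\bar g$, integrate, and observe that
$$\int\big(|g'|^2+(4t^4-2t)|g|^2\big)dt=\frac12\int\big(|g'+2t^2g|^2+|g'|^2+4t^4|g|^2\big)d t>0.$$
This proves the claim. ∎

In particular, none of the functions $C_k$ and $W_{k,k+3}$ vanishes identically in $\lambda$.

*Proof of Theorem 4.1.* Let $\lambda_0$ be an eigenvalue of multiplicity $m$. Exactly one of $y_0(0)$ and $y_0'(0)$ vanishes at $\lambda_0$, and it does so to order $m$. Put $\varepsilon=1$ in the first case and $\varepsilon=-1$ in the second. We have
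$$C_1+2\varepsilon=-\varepsilon W(y_3-\varepsilon y_0,y_2),\qquad C_2+2\varepsilon=W(y_1,y_3-\varepsilon y_0).\tag{4.3}$$
Each right-hand side is, up to a factor $\pm2$, the product of the vanishing Cauchy datum of $y_0$ and one Cauchy datum of $y_2$ or $y_1$. So both functions in (4.3) vanish at $\lambda_0$ to order at least $m$, and neither vanishes identically.

For real $\alpha$ the eigenvalues are simple. By complex conjugation we may assume that $\beta=\arg\alpha$ lies in $(0,\pi)$.

*The case $\beta\le2\pi/3$.* By Lemma 4.2, the zeros of $C_1$ lie in the closed half-plane
$$\operatorname{Im}\big(\omega^{-1}(\lambda+\alpha^2/4)\big)\ge0,$$
and the zeros of $C_2$ lie in its complement. By Lemma 2.2, the derivatives of $C_1$ and $C_2$ have no common zero. Hence $m=1$.

*The case $\beta>2\pi/3$.* The Plücker relation $W_{13}W_{24}=W_{12}W_{34}+W_{14}W_{23}$ reads $-C_0C_2=4+2W_{14}$. It follows that
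$$\varepsilon C_0-W_{14}-2=\tfrac12C_0(C_2+2\varepsilon).$$
This function is not identically zero, and it vanishes at $\lambda_0$ to order at least $m$. By Lemma 2.2, it suffices to separate the zeros of $C_0$ and $W_{14}$ by a line through $\lambda_0$.

Lemma 4.2 gives the following information.

- Taking $\theta=0$, we get $\operatorname{Im}\lambda_0>0$.
- Taking $\theta=(\beta-\pi)/2$, the integrand plus $\alpha^2/4$ becomes $e^{4i\theta}(s^2-|\alpha|/2)^2$. Hence
$$\operatorname{Im}\big(\omega^{-1}(\lambda_0+\alpha^2/4)\big)<0.\tag{4.4}$$
- Taking $\theta=0$ and using (4.1), we see that each zero $\zeta$ of $W_{14}$ has $\arg\zeta\in(-2\pi/3,-\pi/3)$.
- Each zero of $C_0$ has the form $\zeta=-\alpha^2/4-p+\alpha p'$ with $p,p'>0$. Here $\arg(-\alpha^2)\in(\pi/3,\pi)$.

Put
$$\chi=\min(\arg\lambda_0,\pi/3)\in(0,\pi/3],\qquad \Lambda(\zeta)=\operatorname{Im}(e^{-i\chi}\zeta).$$
The zeros of $W_{14}$ satisfy $\Lambda<0$, and those of $C_0$ satisfy $\Lambda>\Lambda(-\alpha^2/4)$. Moreover,
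$$0\le\Lambda(\lambda_0)<\Lambda(-\alpha^2/4).$$
Indeed, if $\chi<\pi/3$ then $\Lambda(\lambda_0)=0$, while if $\chi=\pi/3$ the second inequality is (4.4). Thus the line $\Lambda=\Lambda(\lambda_0)$ separates the two sets of zeros, and $m\le2$.

Finally, let $\psi$ be the eigenfunction and put $M_j=\int_{\mathbb R}x^j\psi^2dx$. The derivatives of $W_{03}$ in $\lambda$ and $\alpha$ are non-zero multiples of $M_0$ and $M_2$. Integrating (2.5) against $x^j$, with $j$ odd, gives
$$(4j+8)M_{j+3}+(4j+4)\alpha M_{j+1}-4j\lambda M_{j-1}-j(j-1)(j-2)M_{j-3}=0.$$
If $M_0=M_2=0$, then all moments of the even function $\psi^2$ vanish. Its Fourier transform is entire, so $\psi=0$, a contradiction. Hence $\partial_\alpha W_{03}\ne0$ at a double eigenvalue. ∎

## 5 Concluding remarks

For both operators, the curve of eigenvalues is smooth and the coupling constant is a holomorphic Morse function on it. This is an exact statement about all levels, and no semiclassical approximation enters its proof.

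We have not determined the bounded term in Theorem 3.1. It should depend on the class of the eigenvalue and on $N$ modulo $4$, through the phase $\eta$ in (3.6). Computing it would require the next term of the Liouville–Green expansion.

Three-term relations between spectral determinants also hold for the cubic oscillator [17]. It would be interesting to know whether the zeros can be separated in that case too, and whether the method of Section 3 gives the convergence radii of the spheroidal eigenvalues.

## References

[1] Adduci J., Djakov P., Mityagin B., Convergence radii for eigenvalues of tri-diagonal matrices, *Lett. Math. Phys.* **91** (2010), 45–60.

[2] Bender C.M., Wu T.T., Anharmonic oscillator, *Phys. Rev.* **184** (1969), 1231–1260.

[3] Blanch G., Clemm D.S., The double points of Mathieu's differential equation, *Math. Comp.* **23** (1969), 97–108.

[4] Brimacombe C., Corless R.M., Zamir M., Computation and applications of Mathieu functions: a historical perspective, *SIAM Rev.* **63** (2021), 653–720.

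[5] Buslaev V., Grecchi V., Equivalence of unstable anharmonic oscillators and double wells, *J. Phys. A* **26** (1993), 5541–5549.

[6] Dorey P., Dunning C., Tateo R., The ODE/IM correspondence, *J. Phys. A* **40** (2007), R205–R283.

[7] Eremenko A., Gabrielov A., Analytic continuation of eigenvalues of a quartic oscillator, *Comm. Math. Phys.* **287** (2009), 431–457.

[8] Haese-Hill W.A., Hallnäs M.A., Veselov A.P., On the spectra of real and complex Lamé operators, *SIGMA* **13** (2017), 049, arXiv:1609.06247.

[9] Hunter C., Guerrieri B., The eigenvalues of Mathieu's equation and their branch points, *Stud. Appl. Math.* **64** (1981), 113–141.

[10] Loeffel J.J., Martin A., Simon B., Wightman A.S., Padé approximants and the anharmonic oscillator, *Phys. Lett. B* **30** (1969), 656–658.

[11] Meixner J., Schäfke F.W., *Mathieusche Funktionen und Sphäroidfunktionen*, Springer, Berlin, 1954.

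[12] Meixner J., Schäfke F.W., Wolf G., *Mathieu functions and spheroidal functions and their mathematical foundations*, Lecture Notes in Math., Vol. 837, Springer, Berlin, 1980.

[13] *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.

[14] Olver F.W.J., *Asymptotics and special functions*, Academic Press, New York, 1974.

[15] Seiberg N., Witten E., Electric-magnetic duality, monopole condensation, and confinement in $N=2$ supersymmetric Yang–Mills theory, *Nuclear Phys. B* **426** (1994), 19–52.

[16] Shin K.C., On the reality of the eigenvalues for a class of $\mathcal{PT}$-symmetric oscillators, *Comm. Math. Phys.* **229** (2002), 543–564.

[17] Sibuya Y., *Global theory of a second order linear ordinary differential equation with a polynomial coefficient*, North-Holland, Amsterdam, 1975.

[18] Simon B., Coupling constant analyticity for the anharmonic oscillator, *Ann. Physics* **58** (1970), 76–136.

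[19] Volkmer H., Quadratic growth of convergence radii for eigenvalues of two-parameter Sturm–Liouville equations, *J. Differential Equations* **128** (1996), 327–345.

[20] Volkmer H., On the growth of convergence radii for the eigenvalues of the Mathieu equation, *Math. Nachr.* **192** (1998), 239–253.

[21] Zamolodchikov Al.B., Generalized Mathieu equation and Liouville TBA, in *Quantum field theories in two dimensions*, Vol. 2, World Scientific, 2012.
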